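\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Theta function identities to an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huber's quintic theta functions satisfy two Fermat equations of degree five and two linear dissection formulas, in analogy with the theta functions of Jacobi and of the Borweins. All such systems are determined, in every degree $n\ge2$. We assume only that $A^n(q)$ and $B^n(q)$ are coprime forms of degree $n$ in $A(q^n)$ and $B(q^n)$, and that $A$ satisfies some algebraic differential equation. It follows that $A$ and $B$ are modular forms, that the four identities hold, and that the system is one of eleven. Seven of these are quadratic, two are cubic, and the others are Jacobi's quartic system and Huber's quintic system.
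\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $q=e^{2\pi i\tau}$, with $\tau$ in the upper half plane $\HH$. Jacobi's series $\theta_2(q)=\sum q^{(m+1/2)^2}$, $\theta_3(q)=\sum q^{m^2}$ and $\theta_4(q)=\theta_3(-q)$, summed over $m\in\ZZ$, satisfy
\begin{equation}\label{jac}
\theta_4^4=\theta_3^4-\theta_2^4,\qquad \theta_4(q)=\theta_3(q^4)-\theta_2(q^4),\qquad \theta_3(q)=\theta_3(q^4)+\theta_2(q^4).
\end{equation}
The cubic theta functions $\mathsf a,\mathsf b,\mathsf c$ of J.~M. and P.~B. Borwein \cite{BB} follow the same pattern:
\begin{equation}\label{bor}
\mathsf b^3=\mathsf a^3-\mathsf c^3,\qquad \mathsf b(q)=\mathsf a(q^3)-\mathsf c(q^3),\qquad \mathsf a(q)=\mathsf a(q^3)+2\mathsf c(q^3).
\end{equation}
Starting from identities in Ramanujan's Lost Notebook, T.~Huber \cite{H} built a quintic theory on the products
\[
A(q)=\frac{q^{1/5}(q;q)_\infty^{2/5}}{(q^2;q^5)_\infty(q^3;q^5)_\infty},\qquad
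B(q)=\frac{(q;q)_\infty^{2/5}}{(q;q^5)_\infty(q^4;q^5)_\infty},
\]
where $(x;q)_\infty=\prod_{m\ge0}(1-xq^m)$, and on their normalized Fricke transforms $C$ and $D$. His main theorem \cite[Theorem 1.1]{H} asserts that
\begin{equation}\label{four}
\begin{aligned}
C^n(q)&=B^n(q)-aA^n(q),&\qquad D^n(q)&=B^n(q)-bA^n(q),\\
C(q)&=B(q^n)-\alpha A(q^n),& D(q)&=B(q^n)-\beta A(q^n),
\end{aligned}
\end{equation}
with $n=5$, $\alpha,\beta=(1\pm\sqrt5)/2$, $a=\alpha^5$ and $b=\beta^5$. Equations \eqref{jac} and \eqref{bor} also have this form, with $D=B$.

The purpose of this paper is to find every modular system \eqref{four}, for all degrees and all constants. We do so without assuming modularity, and without assuming the shape \eqref{four}. Eliminating $C$ and $D$ leaves a dimidiation formula
\begin{equation}\label{dim}
A^n(q)=P\bigl(A(q^n),B(q^n)\bigr),\qquad B^n(q)=Q\bigl(A(q^n),B(q^n)\bigr),
\end{equation}
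on which Huber's matrix method for multisections \cite[Theorem 1.2]{H} rests. We start from an arbitrary formula of this kind.

Throughout, $n\ge2$, and $P,Q$ are coprime binary forms of degree $n$ over $\CC$. We write $P(y)=P(y,1)$ and $Q(y)=Q(y,1)$, and we require $P(y)=y+O(y^2)$ and $Q(0)=1$. Then \eqref{dim} has exactly one solution with
\[
q^{-1/n}A(q),\ B(q)\ \in\ 1+q\,\CC[[q]],
\]
because it determines these two series modulo $q^{nm}$ from their values modulo $q^m$. A series is \emph{differentially algebraic} if it satisfies a nontrivial polynomial differential equation over $\CC(q)$.

The system \eqref{four} has two trivial symmetries. One interchanges $(C,\alpha,a)$ and $(D,\beta,b)$. The other replaces $q$ by $\epsilon q$ in the power series $q^{-1/n}A$, $B$, $C$, $D$, where $\epsilon^{n-1}=1$, and multiplies all four constants by $\epsilon$.

\begin{thm}\label{main}
For the solution of \eqref{dim}, the following are equivalent.
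\begin{enumerate}
\item[(i)] $A$ is differentially algebraic.
\item[(ii)] $A/B$ is differentially algebraic.
\item[(iii)] $A$ and $B$ are holomorphic modular forms, with a common rational weight and multiplier system, on a subgroup of finite index in $SL_2(\ZZ)$.
\item[(iv)] There are series $C,D$ for which the four identities \eqref{four} hold and, up to the trivial symmetries, the constants are those of one of the eleven rows below.
\end{enumerate}
\[
\begin{array}{c|c|c|c|c}
\text{row}&n&(\alpha,\beta)&(a,b)&\text{weight}\\ \hline
1&2&(8,-24)&(64,0)&2\\
2&2&(4,-4)&(16,0)&1\\
3&2&(2,-6)&(4,-12)&1\\
4&2&(2,-2)&(4,-4)&1/2\\
5&2&(1,-3)&(1,-7)&1/2\\
6&2&(3,-1)&(9,1)&1/2\\
7&2&(1+\sqrt2,\,1-\sqrt2)&(\alpha^2,\beta^2)&1/4\\
8&3&(3,-6)&(27,0)&1\\
9&3&(2,-1)&(8,-1)&1/3\\
10&4&(2,-2)&(16,0)&1/2\\
11&5&\bigl(\frac{1+\sqrt5}2,\frac{1-\sqrt5}2\bigr)&(\alpha^5,\beta^5)&1/5
\end{array}
\]
\end{thm}

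By uniqueness of the solution, row 11 is Huber's system. His theorem therefore has the following converse.

\begin{cor}
Let $n\ge5$. If the solution $A$ of \eqref{dim} is differentially algebraic, then $n=5$ and, up to a substitution $q\mapsto i^jq$, the series $A$ and $B$ are the quintic theta functions.
\end{cor}

The new assertions in Theorem \ref{main} are that the identities \eqref{four} are forced and that the list is complete. No novelty is claimed for the individual rows. Row 2 is Gauss's arithmetic-geometric mean, rows 1 and 8 are iterations of the Borweins \cite{BB}, and row 10 is \eqref{jac}. Row 7 gives the quadratic modular equation of the Ramanujan--G\"ollnitz--Gordon continued fraction \cite{CH}. Rows 6, 9 and 11 occur among the self-replicating equations of Cooper, Guillera, Straub and Zudilin \cite{CGSZ}, who searched related families for modular members by computer. Equations of this type also define the modular towers of Elkies \cite{E}. In another direction, Huber's parameterizations and dissections have been carried to the primes $p\le19$ in \cite{HLM,HMOY}, with $(p-1)/2$ products in place of two.

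In Section \ref{s2} we reduce an arbitrary differential equation for $A/B$ to a rational Schwarzian equation. For iteration of a rational map, results of this kind are due to Ritt \cite{R}, Becker and Bergweiler \cite{BeBe}, and Casale \cite{Ca}. Our argument uses Godbillon--Vey sequences, in the spirit of Casale's work. Modularity is deduced in Section \ref{s3}. There we use harmonic maps to trees, following Gromov and Schoen \cite{GS}, and then apply Margulis's theorem, as Mochizuki \cite{Mo} did for unramified correspondences. The identities \eqref{four} are derived in Section \ref{s4}. The bound $n\le5$ comes from the regular solids, whose connection with the Rogers--Ramanujan continued fraction is described in \cite{Du}. The constants are determined in Section \ref{s5}.

\section{Differential equations for the quotient $A/B$}\label{s2}

Put
\[
t=A/B,\qquad u=t^n=q+\cdots,\qquad y=t(q^n)=q+\cdots,\qquad \delta=q\frac{d}{dq}.
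\]
Dividing the two equations \eqref{dim} gives
\begin{equation}\label{corr}
u(q)=R_1(y),\quad u(q^n)=R_2(y),\qquad\text{where}\quad R_1=P/Q,\quad R_2(y)=y^n.
\end{equation}
We regard $R_1$ and $R_2$ as maps of degree $n$ from the $y$-sphere to the $u$-sphere. By B\"ottcher's theorem for the germ $R_2\circ R_1^{-1}$, the series $u$ converges near $q=0$. Thus $q$ is a local coordinate at $u=0$, and $\tau\circ R_2=n\,\tau\circ R_1$ near $y=0$.

If $A$ is differentially algebraic, then so is $A^n(q)/A^n(q^n)=P(y)/y^n$. This is a nonconstant rational function of $y$, so (i) implies (ii) in Theorem \ref{main}.

\begin{lem}\label{uniq}
If $c\in\CC((q))$ and $c(q)=\lambda c(q^n)$ for a constant $\lambda\ne1$, then $c=0$. A quadratic differential $\psi$ that is meromorphic near $u=0$ and satisfies $R_1^*\psi=R_2^*\psi$ is zero.
\end{lem}

\begin{proof}
For the first claim, compare leading terms. For the second, write $\psi=c(q)(dq/q)^2$, so that $c(q)=n^2c(q^n)$.
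\end{proof}

Let $\{f,z\}=f'''/f'-\frac32(f''/f')^2$ denote the Schwarzian derivative.

\begin{thm}\label{schw}
If $u$ is differentially algebraic, then $s=\{\tau,u\}$ is a rational function of $u$.
\end{thm}

\begin{proof}
We use the algebraic K\"ahler differentials of the field $\CC((q))$ over $\CC$. Elements of this field are algebraically dependent exactly when their differentials are linearly dependent. The substitution $\sigma\colon q\mapsto q^n$ and the Lie derivative $\mathcal L$ along $\delta$ act on differentials, commute with $d$, and satisfy $\mathcal L\sigma=n\sigma\mathcal L$. Put
\[
u_j=\delta^ju,\qquad \omega_0=du/u_1,\qquad \omega_j=\mathcal L^j\omega_0.
\]
By \eqref{corr}, $\omega_0=dy/\delta y=d(\sigma u)/\delta(\sigma u)=n^{-1}\sigma\omega_0$. Hence $\sigma\omega_j=n^{1-j}\omega_j$.

The $\omega_j$ lie in the span of the $du_j$, which has finite dimension. Take the least $r$ for which there is a relation $\omega_r=\sum_{j<r}c_j\omega_j$. Applying $\sigma$ gives $c_j=n^{r-j}\sigma c_j$, so every $c_j$ vanishes by Lemma \ref{uniq}. Thus $\omega_0,\dots,\omega_{r-1}$ are independent, and $\omega_j=0$ for $j\ge r$.

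From $du_1=u_2\omega_0+u_1\omega_1$ we get $d\omega_0=\omega_0\wedge\omega_1$. Applying $\mathcal L^r$ gives
\[
0=d\omega_r=\sum_{j=0}^r\binom rj\,\omega_j\wedge\omega_{r+1-j}.
\]
If $r\ge4$, the coefficient of $\omega_2\wedge\omega_{r-1}$ is $\binom r2-r\ne0$. Therefore $r\le3$ and $\omega_3=0$. Modulo $\omega_0$ we have
\[
du_1\equiv u_1\omega_1,\qquad du_2\equiv2u_2\omega_1+u_1\omega_2,\qquad du_3\equiv3u_3\omega_1+3u_2\omega_2+u_1\omega_3.
\]
Since $s=\frac32u_2^2u_1^{-4}-u_3u_1^{-3}$, it follows that $ds\equiv-u_1^{-2}\omega_3=0$. So $K=\CC(u,s)$ has finite degree $m$ over $\CC(u)$.

The chain rule gives
\begin{equation}\label{chain}
R_1'(y)^2\,s+\{R_1,y\}=\{\tau,y\}=R_2'(y)^2\,\sigma s+\{R_2,y\}.
\end{equation}
Hence $K(y)=(\sigma K)(y)$. Now $y$ has degree $n$ over $\sigma K\subset\CC((q^n))$, so $K(y)$ has degree $m$ over $\CC(y)$. The trace from $K(y)$ to $\CC(y)$ therefore restricts to the traces of $K/\CC(u)$ and of $\sigma K/\CC(\sigma u)$. Consequently the outer members of \eqref{chain} remain equal when $s$ is replaced by $\bar s=m^{-1}\operatorname{Tr}_{K/\CC(u)}s$. Lemma \ref{uniq}, applied to $(s-\bar s)\,du^2$, shows that $s=\bar s$.
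\end{proof}

\section{A modular interpretation}\label{s3}

We now translate Theorem \ref{schw} into a condition on the ramification of $R_1$ and $R_2$. Let $e_i(y)$ be the local degree of $R_i$ at $y$. A real function $\vartheta$ on the $u$-sphere is called \emph{invariant} if
\[
e_1(y)\,\vartheta(R_1(y))=e_2(y)\,\vartheta(R_2(y))\qquad\text{for all }y\in\PP^1.
\]
The common value is then denoted by $\tilde\vartheta(y)$. Taking $y=0$ shows that $\vartheta(0)=0$.

\begin{defn}
An \emph{angle function} is a real function $\vartheta$ on $\PP^1$ that equals $1$ outside a finite set. Its Euler characteristic is $\chi(\vartheta)=2+\sum_v(\vartheta(v)-1)$. It is \emph{admissible} if it is invariant, takes values in $\{0,1,\frac12,\frac13,\dots\}$, and has $\chi(\vartheta)<0$.
\end{defn}

An admissible $\vartheta$ makes the $u$-sphere a hyperbolic orbifold, with cusps where $\vartheta=0$ and with elliptic points of order $1/\vartheta$ where $0<\vartheta<1$. The local degrees of $R_1$ and $R_2$ will have to be compatible with these orders. We therefore call $\vartheta$ a \emph{signature} if it is admissible and $\tilde\vartheta$ also takes values in $\{0,1,\frac12,\frac13,\dots\}$. In that case $R_1$ and $R_2$ are orbifold coverings, defined on one and the same orbifold. Write
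\[
T(\tau)=\tau+1,\qquad g(\tau)=n\tau.
\]

\begin{thm}\label{sig}
If $u$ is differentially algebraic, then a signature exists.
\end{thm}

The proof requires three lemmas.

\begin{lem}\label{flat}
No invariant angle function has $\chi=0$. If some invariant angle function exists, then every invariant nonnegative function of finite support is zero.
\end{lem}

\begin{proof}
Suppose that $\vartheta$ is invariant and $\chi(\vartheta)=0$. The metric $\prod_{v\ne\infty}|u-v|^{\vartheta(v)-1}|du|$ is comparable to $|z|^{\vartheta(v)-1}|dz|$ in a local coordinate $z$ at each point $v$, including $\infty$. The ratio of its pullback under $R_2$ to its pullback under $R_1$ has a bounded harmonic logarithm, so it is a constant $\lambda$. At each zero $v$ of $\vartheta$ the metric is asymptotic to $r(v)|dz/z|$ with $r(v)>0$. Thus
\[
e_2(y)\,r(R_2(y))=\lambda\,e_1(y)\,r(R_1(y))\qquad\text{whenever }\tilde\vartheta(y)=0.
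\]
The point $y=0$ gives $\lambda=n$, while the sum over all such $y$ gives $\lambda=1$. This proves the first claim. For the second, a suitable real multiple of a nonzero such function could be added to an invariant angle function to make $\chi=0$.
\end{proof}

Assume now that $s=\{\tau,u\}$ is rational. Let $Y$ be the $u$-sphere with the poles of $s$ and the critical values of $R_1,R_2$ removed. Then $\tau$ continues meromorphically along all paths in $Y$. Its monodromy representation $\rho$ has a finitely generated image $\Gamma\subset PSL_2(\CC)$, which contains $T$. The pullbacks $\rho_i=R_i^*\rho$ satisfy $\rho_2=g\rho_1g^{-1}$. Their images $\Lambda_1$ and $\Lambda_2=g\Lambda_1g^{-1}$ have index at most $n$ in $\Gamma$.

\begin{lem}\label{mono}
Every local monodromy of $\rho$ is unipotent or of finite order, and $\Gamma$ is Zariski dense.
\end{lem}

\begin{proof}
Let $z$ be a local coordinate at $v$. If $\{\tau,z\}$ has a pole of order $m>2$, put $I(v)=m-2$ and $\lambda(v)=0$. Otherwise put $I(v)=0$, and define $\lambda(v)$ up to sign by $\{\tau,z\}=(1-\lambda(v)^2)/(2z^2)+\cdots$. Pullback by a map of local degree $e$ multiplies $I$ and $\lambda$ by $e$. By \eqref{chain}, the functions $I$ and $|\lambda|$ are invariant, and $|\lambda|$ is an angle function. Lemma \ref{flat} gives $I=0$, so all singularities are regular.

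The function equal to $|\lambda|$ where the local monodromy has infinite order, and to $0$ elsewhere, is also invariant. It too vanishes, which proves the first claim. In a suitable local coordinate, $\tau$ is now a M\"obius transform of $\log z$ or of $z^\lambda$, with $\lambda$ rational.

Suppose that $\Gamma$ fixes $\infty$. Near each $v$ we then have $d\tau=z^{\vartheta(v)-1}w(z)\,dz$, where $w$ is a holomorphic unit and $\vartheta(v)=\pm\lambda(v)$. This $\vartheta$ is an invariant angle function. The residue theorem for the rational differential $d\log(d\tau/du)$ gives $\chi(\vartheta)=0$, contrary to Lemma \ref{flat}. Hence $\Gamma$ contains a conjugate of $T$ that does not fix $\infty$. Together with $T$ it generates a Zariski dense group.
\end{proof}

Represent the elements of $\Gamma$ by matrices $(\gamma_{ij})$ of determinant one. Their entries generate a finitely generated field. For each prime $p$, embed this field in a finite extension $L$ of $\QQ_p$.

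\begin{lem}\label{bdd}
The entries $\gamma_{ij}$, for $\gamma\in\Gamma$, are bounded in $L$.
\end{lem}

\begin{proof}
It suffices to show that $\Gamma$ fixes a point of the Bruhat--Tits tree of $PGL_2(L)$. Give $Y$ a complete conformal metric, and consider $\rho$-equivariant maps from its universal cover to the tree. Each local monodromy fixes a point of the tree, by Lemma \ref{mono}. So there is an equivariant Lipschitz map that is locally constant near the punctures, and it has finite energy. For a Zariski dense representation admitting such a map, Gromov and Schoen \cite[\S7]{GS} prove that there is a locally Lipschitz equivariant map $f$ of least energy.

Let $\psi$ be the Hopf differential of $f$, that is, the $(2,0)$ part of the pulled back metric. It is holomorphic on $Y$, since $f$ is stationary under reparameterizations of $Y$. The target has dimension one, so the energy density is a constant multiple of $|\psi|$. Thus $\psi$ is integrable, and hence rational.

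We claim that $f\circ R_i$ has least energy among $\rho_i$-equivariant maps. Given a competitor of energy $\mathcal E$, take the barycenter of its $n$ values over each point of $Y$. In a tree, the distance between the barycenters of two $n$-tuples is at most the mean of the distances between corresponding entries \cite{St}. The resulting $\rho$-equivariant map therefore has energy at most $\mathcal E/n$. Since $f\circ R_i$ has $n$ times the energy of $f$, the claim follows.

Points have capacity zero, so deleting finitely many of them does not affect minimality. Hence $g\circ f\circ R_1$ and $f\circ R_2$ both have least energy for $\rho_2$. In every direction, the speed of their midpoint map is at most the mean of their speeds. Minimality and strict convexity of the square force the two speeds to agree almost everywhere. Therefore $R_1^*\psi=R_2^*\psi$, and $\psi=0$ by Lemma \ref{uniq}. So $f$ is constant, and its value is fixed by $\Gamma$.
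\end{proof}

\begin{proof}[Proof of Theorem \ref{sig}]
By Theorem \ref{schw}, the preceding lemmas apply. Put $\Gamma^{(m)}=\Gamma\cap g^m\Gamma g^{-m}$. Since $\Lambda_2\subset\Gamma^{(1)}$ and $\Lambda_1\subset\Gamma^{(-1)}$, intersecting the conjugates of $\Gamma$ one at a time gives, for $m\ge1$,
\begin{equation}\label{index}
[\Gamma:\Gamma^{(m)}]\le[\Gamma:\Lambda_2]^m,\qquad [\Gamma:\Gamma^{(-m)}]\le[\Gamma:\Lambda_1]^m.
\end{equation}
By Lemma \ref{bdd} there is a constant $c$ such that, for every $p\mid n$,
\begin{equation}\label{small}
|\gamma_{12}|_p\le c\,|n|_p^m\quad(\gamma\in\Gamma^{(m)}),\qquad |\gamma_{21}|_p\le c\,|n|_p^m\quad(\gamma\in\Gamma^{(-m)}).
\end{equation}
Let $T'\in\Gamma$ be a unipotent that does not fix $\infty$. By \eqref{small}, either of the conditions $T^j\in\Gamma^{(m)}$ and $(T')^j\in\Gamma^{(-m)}$ forces $n^{m-m_0}\mid j$, with $m_0$ independent of $m$. Letting $m\to\infty$ in \eqref{index}, we find that both $\Lambda_i$ have index exactly $n$.

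Thus $R_i$ is the covering of $Y$ belonging to the subgroup $\rho^{-1}(\Lambda_i)$. Let $\nu(v)\le\infty$ be the order of the local monodromy at $v$. The local monodromy of $\rho_i$ at $y$ then has order $\nu(R_i(y))/e_i(y)$. This order does not depend on $i$, so $\vartheta=1/\nu$ is invariant, and $\vartheta$ and $\tilde\vartheta$ take the required values. An orbifold with a cusp and with $\chi\ge0$ has a cyclic or infinite dihedral fundamental group, which cannot map onto $\Gamma$. Hence $\chi(\vartheta)<0$.
\end{proof}

The next theorem recovers the modular forms from the signature.

\begin{thm}\label{mod}
Let $\vartheta$ be a signature, and put $k=-2/\chi(\vartheta)$. Then $u$ extends to $\HH$ as the universal covering of the associated orbifold. In particular, $\vartheta$ is unique. The deck group $\Gamma$ lies in $PGL_2^+(\QQ)$ and is commensurable with $PSL_2(\ZZ)$. The functions $y$ and $t$ are Hauptmoduls for subgroups $\Lambda_1$ and $\Lambda_2=g\Lambda_1g^{-1}$ of index $n$. Finally,
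\begin{equation}\label{B}
B^n=\Bigl(\frac{\delta u}{u}\prod_{v\ne0,\infty}(1-u/v)^{\vartheta(v)-1}\Bigr)^{k/2},
\end{equation}
and $A,B$ are holomorphic modular forms of weight $k/n$ on $\Lambda_2$ with a common multiplier system.
\end{thm}

\begin{proof}
Let $\tau'$ be the inverse of the universal covering map, normalized so that $2\pi i\tau'-\log u$ is holomorphic at $u=0$. Both $\tau'\circ R_i$ uniformize the orbifold on the $y$-sphere, so they differ by a real M\"obius transformation. By \eqref{chain} and Lemma \ref{uniq}, $\{\tau',u\}=\{\tau,u\}$. Hence $\tau'=\tau+c$ for a constant $c$. Since $\tau'\circ R_2=n\,\tau'\circ R_1-(n-1)c$, this constant is real, and we may take $\tau'=\tau$. This proves the claims about $u$, $y$ and $t$.

The commensurator of the lattice $\Gamma$ contains $T$ and $g$, so it is not discrete. By Margulis's theorem \cite[Chapter IX]{Ma}, a lattice with this property is arithmetic. An arithmetic Fuchsian group with cusps is commensurable with a conjugate of $PSL_2(\ZZ)$, and its commensurator is the corresponding conjugate of $PGL_2^+(\QQ)$ \cite[Chapter 8]{MR}. As $g$ fixes the cusp $\infty$, its other fixed point $0$ is a cusp, and so is $T(0)=1$. The conjugating element is therefore rational.

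Let $\Phi$ denote the right side of \eqref{B}, and define a function on the $u$-sphere by
\[
H(u(\tau))=|\Phi(\tau)|\,(\im\tau)^{k/2}.
\]
Let $z$ be a local coordinate at $v$. Then $|\delta z|\im\tau$ is comparable to $|z|^{1-\vartheta(v)}$, with an extra factor $\log(1/|z|)$ at a cusp. Hence $H$ is comparable to $1$ at finite $v$ and to $|z|$ at $v=\infty$, apart from a factor $\log^{k/2}(1/|z|)$ at the cusps. So $\Phi$ is holomorphic on $\HH$, and its zeros are the poles of $u$, with the same multiplicities. The function $H\circ R_1/(|Q|\cdot H\circ R_2)$ has a bounded harmonic logarithm off a finite set, so it is constant. Letting $y\to0$, we obtain
\begin{equation}\label{H}
H(R_1(y))=n^{-k/2}\,|Q(y)|\,H(y^n).
\end{equation}
Therefore $\Phi(\tau)=Q(y)\Phi(n\tau)$. The series $B^n$ satisfies the same equation and has the same constant term, so $B^n=\Phi$. Since $u=t^n$, both $B$ and $A=tB$ are holomorphic on $\HH$. The invariance and growth of $H$ give the remaining assertions.
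\end{proof}

\section{From dimidiation to the four identities}\label{s4}

In this section we assume that a signature exists, and we keep the notation of Theorem \ref{mod}. Since $\Gamma$ is commensurable with $PSL_2(\ZZ)$, the estimates \eqref{index} and \eqref{small} hold. Let $\mathcal O$ be the ring of rational numbers with denominator prime to $n$. The stabilizer of $\infty$ in $\Gamma$ is generated by $T$. The stabilizer of $0$ is generated by
\[
U(\tau)=\frac{\tau}{1+N\tau}
\]
for some positive rational number $N$.

\begin{thm}\label{forced}
There are constants with $a=\alpha^n\ne0$ and $a-b=n(\alpha-\beta)\ne0$ such that
\begin{equation}\label{pencil}
Q(y)-aP(y)=(1-\alpha y)^n,\qquad Q(y)-bP(y)=(1-\beta y)^n.
\end{equation}
Consequently the identities \eqref{four} hold. Moreover, either $b=\beta^n$, or $t(r)=1/\alpha$ for every $r\in n\mathcal O$.
\end{thm}

The main step is to show that $R_1$ is a cyclic covering.

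\begin{lem}\label{normal}
We have $N\in n\mathcal O$. The subgroup $\Lambda_1$ is normal in $\Gamma$, and $U$ generates the quotient.
\end{lem}

\begin{proof}
Each of the conditions $T^j\in\Gamma^{(m)}$ and $U^j\in\Gamma^{(-m)}$ is equivalent to $n^m\mid j$. By \eqref{index}, the powers of $T$ represent all cosets of $\Gamma^{(m)}$, and the powers of $U$ represent all cosets of $\Gamma^{(-m)}$. Also $\Lambda_1=\Gamma^{(-1)}$, so $U=gU^ng^{-1}\in\Lambda_2$.

Let $\gamma\in\Gamma$, and write $\gamma=T^j\gamma'$ with $\gamma'\in\Gamma^{(m)}$. The entries of $\gamma'$ are $p$-adically bounded and its determinant is one. So \eqref{small} shows that $\gamma'(0)\to0$ in $\QQ_p$ as $m\to\infty$, for each $p\mid n$. Thus $\gamma(0)$ is a $p$-adic limit of integers. The same argument applies to $\gamma=U^j\gamma'$ with $\gamma'\in\Gamma^{(-m)}$, because $1/U^j(\tau)=1/\tau+jN$. Hence
\begin{equation}\label{orb}
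\gamma(0)\in\mathcal O,\qquad 1/\gamma(\infty)\in N\mathcal O\qquad(\gamma\in\Gamma).
\end{equation}
Since $t^n=u$, the group $\Lambda_2$ is normal in $\Gamma$, and $T$ generates the quotient. Since $\Lambda_2\subset g\Gamma g^{-1}$, it maps $0$ into $n\mathcal O$. If $\gamma\in T^j\Lambda_2$, then $\gamma T\in T^{j+1}\Lambda_2$, and so
\begin{equation}\label{trans}
\gamma(1)\equiv\gamma(0)+1\pmod{n\mathcal O}.
\end{equation}
For $\gamma=U$ this gives $N\in n\mathcal O$. Now apply \eqref{orb} to $\gamma$ and $\gamma^{-1}$, and then use \eqref{trans}. We find that every $\gamma\in\Gamma$ has the form
\[
\gamma(\tau)=\frac{\lambda\tau+r}{Nc\tau+1},\qquad r,c\in\mathcal O,\quad\lambda\in1+n\mathcal O.
\]
Matrix multiplication shows that $\gamma\mapsto c\bmod n$ is a homomorphism to $\ZZ/n\ZZ$, and it sends $U$ to $1$. Its kernel contains $\Lambda_1\subset g^{-1}\Gamma g$, which has index $n$. So the kernel is $\Lambda_1$.
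\end{proof}

\begin{proof}[Proof of Theorem \ref{forced}]
By Lemma \ref{normal}, $R_1$ has two totally ramified points $1/\alpha$ and $1/\beta$. Call their images $1/a$ and $1/b$. None of these four points is $0$, since $R_1$ is unramified at $0$ and $R_1(0)=0$. This gives \eqref{pencil}, and the coefficients of $y$ give $a-b=n(\alpha-\beta)$. If $C$ and $D$ are defined by the second line of \eqref{four}, the first line follows from \eqref{dim} and \eqref{pencil}.

For $r\in\QQ$, the stabilizer of $r$ in $\Gamma$ acts on $1/(\tau-r)$ by translations through the multiples of some $w(r)>0$. Clearly $w(r+1)=w(r)$. Conjugation by $g$ carries the stabilizer of $r$ in $\Lambda_1$ to the stabilizer of $nr$ in $\Lambda_2$. Hence
\[
w(nr)=\frac{e_1}{n\,e_2}\,w(r)\le w(r),
\]
where $e_1$ and $e_2$ are evaluated at $y=t(nr)$. If $r\in\mathcal O$, then $n^mr\equiv r\pmod 1$ for some $m\ge1$, so equality holds. Thus $e_1=n$ and $e_2=1$. In other words, $t(nr)$ is finite and equals $1/\alpha$ or $1/\beta$.

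Choose the labels so that $t(0)=1/\alpha$. Then $\alpha^{-n}=u(0)=R_1(1/\alpha)=1/a$. For $r\in\mathcal O$, the sequence $y_j=t(n^jr)$, $j\ge1$, is purely periodic and satisfies $y_j^n=R_1(y_{j+1})$. If $y_j=1/\alpha$, then $y_{j+1}=1/\alpha$. So the sequence is constant, and if its value is $1/\beta$, then $b=\beta^n$.
\end{proof}

Two further lemmas restrict the constants. The first comes from an analogue of the Fricke involution.

\begin{lem}\label{norm}
The number $\alpha-\beta$ is algebraic, and each of its conjugates $d$ satisfies
\[
|d|^{n-1}=n^{k+1}.
\]
\end{lem}

\begin{proof}
By \eqref{pencil} and $a=\alpha^n$, the involutions
\[
\iota(y)=\frac{1-\alpha y}{\alpha(1-\beta y)},\qquad \mu(u)=\frac{1-au}{a(1-bu)}
\]
satisfy $\mu\circ R_1=R_2\circ\iota$, and hence $\mu\circ R_2=R_1\circ\iota$. So $\vartheta\circ\mu$ is a signature. It equals $\vartheta$ by uniqueness, and $\mu$ is an isometry of the orbifold. The logarithm of $H(\mu(u))/(|1-bu|H(u))$ is therefore harmonic off a finite set. It is also bounded, so
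\[
H(\mu(u))=c\,|1-bu|\,H(u)
\]
for a constant $c$. Applying this twice gives $c^2=|a/(a-b)|$. By \eqref{H} and \eqref{pencil},
\[
H(\iota(y)^n)=H(\mu(R_1(y)))=c\,n^{-k/2}\,|1-\beta y|^n\,H(y^n).
\]
Applying this twice gives $c^2n^{-k}|1-\beta/\alpha|^n=1$, that is, $|\alpha-\beta|^{n-1}=n^{k+1}$.

An automorphism of $\CC$ carries $P,Q$ to another pair that has a signature with the same $k$. So all images of $\alpha-\beta$ under such automorphisms have the same absolute value. This is impossible for a transcendental number, and the lemma follows.
\end{proof}

\begin{lem}\label{plat}
The deck groups $G_1$ and $G_2$ of $R_1$ and $R_2$ generate a finite group $G$, and $n\le5$. We have $(\alpha+\beta)/(\alpha-\beta)=\cos\phi$ with $0<\phi<\pi$, where $\phi\in\pi\QQ$ if $n=2$, and
\[
\cos^2\phi\in\{\tfrac19,\tfrac59\}\quad(n=3),\qquad \cos\phi=0\quad(n=4),\qquad \cos^2\phi=\tfrac15\quad(n=5).
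\]
The group $G$ is octahedral if $n=4$ and icosahedral if $n=5$.
\end{lem}

\begin{proof}
The group $G$ preserves the hyperbolic orbifold on the $y$-sphere, so it is finite. After a rescaling of $y$, it is a group of rotations. The axis of $G_2$ joins $0$ and $\infty$, and the axis of $G_1$ joins $1/\alpha$ and $1/\beta$. These axes are distinct. If $\phi$ is the spherical distance from $0$ to $1/\alpha$, stereographic projection gives $\beta/\alpha=-\tan^2(\phi/2)$, which is the stated formula.

For $n=2$, the product of the two half-turns is a rotation through $2\phi$, and it has finite order. For $n\ge3$, a cyclic or dihedral group has at most one axis of order $n$. So $G$ is tetrahedral, octahedral or icosahedral. The listed values come from the angles between the axes of order $n$ in these groups.
\end{proof}

\section{The catalogue of eleven systems}\label{s5}

It remains to determine the constants and to show that each row occurs.

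\begin{thm}\label{list}
If a signature exists, then up to the trivial symmetries the constants of Theorem \ref{forced} form a row of the table in Theorem \ref{main}.
\end{thm}

\begin{proof}
By Lemma \ref{plat}, $n\le5$, so $n$ is a power of a prime $p$. Put $M=N/n\in\mathcal O$. We distinguish three cases.

\smallskip
\emph{Case 1: $b=\beta^n$.} Put $d=\alpha-\beta$ and $c=\cos\phi$. The equation $\alpha^n-\beta^n=nd$ becomes
\[
d^{n-1}\bigl((c+1)^n-(c-1)^n\bigr)=2^nn.
\]
Hence $c^2$ determines the constants up to the trivial symmetries. For $n=5$ we obtain row 11, and for $n=4$ there is no solution. For $n=3$, the value $c^2=1/9$ gives row 9. The value $c^2=5/9$ gives $d^2=9/2$, which contradicts Lemma \ref{norm} because $k$ is rational.

For $n=2$ we have $d=2/c$. The conjugates of $c$ are real, and by Lemma \ref{norm} they all have absolute value $2^{-k}$. So $c^2=4^{-k}$ is rational. As $4c^2$ is an algebraic integer, $c^2$ is $1/4$ or $1/2$. These are rows 6 and 7.

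\smallskip
In the remaining cases $t=1/\alpha$ on $n\mathcal O$. Since $t(\tau+1)=e^{2\pi i/n}t(\tau)$, the value of $t$ at $r\in\mathcal O$ depends only on $r$ modulo $n\mathcal O$, and
\[
t(\mathcal O)=V:=\{y:y^n=1/a\}.
\]
Put $U'=gUg^{-1}$, so that $U'(\tau)=\tau/(1+M\tau)$. By Lemma \ref{normal}, $t\circ U'=\kappa\circ t$ for a generator $\kappa$ of $G_1$.

\smallskip
\emph{Case 2: $b\ne\beta^n$ and $M\in p\mathcal O$.} Here $U'$ preserves $\mathcal O$, so $G_1$ preserves $V$. This set has $n$ elements and contains the fixed point $1/\alpha$. Every orbit of $G_1$ other than its two fixed points has $n$ elements. Hence $n=2$ and $\beta=-\alpha$.

The map $\kappa(y)=1/(\alpha^2y)$ descends through $R_2$ to the orbifold automorphism $u\mapsto1/(a^2u)$. Its composite with $\mu$ has finite order and has matrix
$\left(\begin{smallmatrix}-b&1\\-a^2&a\end{smallmatrix}\right)$.
The squared trace of this matrix, divided by its determinant, is $(a-b)/a=4/\alpha$. So $4/\alpha$ is a totally positive algebraic integer. By Lemma \ref{norm}, all its conjugates equal $2^{2-k}$. Since $k$ is positive and rational, $\alpha$ is $4$ or $2$. These are rows 2 and 4.

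\smallskip
\emph{Case 3: $b\ne\beta^n$ and $M\notin p\mathcal O$.} Now $U'$ maps $-1/M+p\mathcal O$ onto $\PP^1(\QQ)\setminus\mathcal O$. So the set $S=t(\PP^1(\QQ))$ of cusps on the $y$-sphere has at most $n+n/p$ elements. It contains $V\cup\{0\}$ and is stable under $G$.

For $n=5$ this is impossible, since the orbit of $0$ has twelve points. For $n=4$ we have $\beta=-\alpha$ and $S=V\cup\{0,\infty\}$. Then $1/b=R_1(1/\beta)$ lies in $R_2(S)=\{0,1/a,\infty\}$. So $b=0$ and $\alpha^4=8\alpha$, which is row 10.

Let $n$ be $2$ or $3$. Then $S=V\cup\{0\}$, and the cusps on the $u$-sphere are $0$ and $1/a$. Hence $R_1^{-1}(0)=S\setminus\{1/\alpha\}$, and $P(y)=y(1-ay^n)/(1-\alpha y)$. Comparing the coefficient of $y^2$ with \eqref{pencil} gives $(n-1)(\alpha+\beta)=-2\alpha$. By Lemma \ref{norm},
\begin{equation}\label{al}
\alpha-\beta=\frac{2n}{n-1}\,\alpha,\qquad |\alpha'|^{n-1}=n^{k-1}\quad\text{for every conjugate $\alpha'$ of $\alpha$}.
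\end{equation}
If $b=0$, the equation $\alpha^n=n(\alpha-\beta)$ gives rows 1 and 8. Assume from now on that $b\ne0$.

Let $E=\{v:0<\vartheta(v)<1\}$ and $e=|E|$. The only critical points outside $S$ are $\infty$, for $R_2$, and $1/\beta$, for $R_1$. Their images $\infty$ and $1/b=\mu(\infty)$ lie in $E$ and have the same value of $\vartheta$. If this value were not $1/n$, both sets $R_i^{-1}(E)$ would equal $\{0<\tilde\vartheta<1\}$. The function equal to $\vartheta$ on $E$ and to $0$ elsewhere would then be invariant, contrary to Lemma \ref{flat}. So the value is $1/n$. The same argument now applies to $\{v\in E:\vartheta(v)\ne1/n\}$ and shows that this set is empty. Therefore
\begin{equation}\label{div}
k=\frac{2n}{(n-1)e},\qquad R_1^*E-n[1/\beta]=R_2^*E-n[\infty],
\end{equation}
the second equation being an equality of divisors.

Introduce the coordinates $h=u/(1-au)$ and $x=y/(1-\alpha y)$, and put
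\[
m(x)=(1+\alpha x)^n-(\alpha x)^n.
\]
The maps $R_1$ and $R_2$ become $h=x\,m(x)$ and $h=x^n/m(x)$, and $\mu$ becomes $h\mapsto1/(a(a-b)h)$. The set $E$ is the zero set of a squarefree polynomial
\[
\Psi(h)=(1+ah)\bigl(1+(a-b)h\bigr)\Psi_0(h),\qquad \Psi_0(h)=1+c_1h+\dots+c_{e-2}h^{e-2},
\]
and $\mu$ permutes the roots of $\Psi_0$. The equality of divisors in \eqref{div} reads
\begin{equation}\label{psi}
(1+\alpha x)^n\,\Psi\bigl(x\,m(x)\bigr)=\bigl(1+(\alpha-\beta)x\bigr)^n\,m(x)^e\,\Psi\bigl(x^n/m(x)\bigr).
\end{equation}

We claim that $\alpha$ is an algebraic integer. If not, there is a nonarchimedean absolute value on $\CC$ with $\|\alpha\|>1$. Let $h_0$ be a root of $\Psi$ of least absolute value, so that $0<\|h_0\|\le\|\alpha\|^{-n}$. By the Newton polygon, the equation $x\,m(x)=h_0$ has a solution with $\|x\|=\|h_0\|$. At this solution, $m(x)$ and $1+(\alpha-\beta)x$ have absolute value one. So \eqref{psi} yields a root of $\Psi$ of absolute value $\|h_0\|^n<\|h_0\|$, a contradiction.

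It follows from \eqref{al} that $k\ge1$. Thus $e\le4$ if $n=2$, and $e\le3$ if $n=3$. The coefficient of $x$ in \eqref{psi} gives
\[
c_1=n(e-1)\alpha-\alpha^n,
\]
where $c_1=0$ if $e=2$.

If $e=2$, then $\alpha^{n-1}=n$. So $k=2$ by \eqref{al}, and $n=2$ by \eqref{div}. This is row 3.

If $e=3$, then $\mu$ fixes the root of $\Psi_0$, so $c_1^2=a(a-b)$. For $n=2$ this gives $\alpha=8\pm4\sqrt3$, and these conjugates have different absolute values. For $n=3$ it gives $(6-\alpha^2)^2=9\alpha^2$, whereas $k=1$ and $|\alpha|=1$. Both are impossible.

If $e=4$, then $n=2$, $k=1$ and $|\alpha|=1$. If $\mu$ fixed both roots of $\Psi_0$, they would be negatives of each other, and $c_1=6\alpha-\alpha^2$ would vanish. So $\mu$ interchanges them, and $c_2=a(a-b)=8\alpha^3$. The coefficients of $x$ and $x^2$ in \eqref{psi} give
\[
\Psi(h)=1+14\alpha h+(47\alpha^2+14\alpha)h^2+\cdots,\qquad c_2=\alpha^4-6\alpha^3-\alpha^2+14\alpha.
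\]
Hence $\alpha(\alpha-14)(\alpha^2-1)=0$, and $\alpha=\pm1$. The value $\alpha=-1$ gives $b=9=\beta^2$, which belongs to Case 1. The value $\alpha=1$ is row 5.
\end{proof}

\begin{lem}\label{exist}
For each row of the table in Theorem \ref{main}, a signature exists, and $k/n$ is the stated weight.
\end{lem}

\begin{proof}
Solving \eqref{pencil} gives the polynomials below. Let $\vartheta$ be $0$ at the listed cusps, $1/n$ on $E$, and $1$ elsewhere.
{\small
\[
\begin{array}{c|l|l|l|l}
\text{row}&P(y)&Q(y)&\text{cusps}&E\\ \hline
1&y(1+8y)&(1+24y)^2&0,\ 1/a&\infty\\
2&y&(1+4y)^2&0,\ \infty,\ 1/a&\\
3&y(1+2y)&1+12y^2&0,\ 1/a&\infty,\ 1/b\\
4&y&1+4y^2&0,\ \infty,\ 1/a,\ 1/b&\\
5&y(1+y)&1-y+2y^2&0,\ 1/a&\infty,\ 1/b,\ v_\pm\\
6&y(1-y)&1+3y&0,\ \infty,\ 1/a,\ 1/b&\\
7&y(1-y)&1+y&0,\ \infty,\ 1/a,\ 1/b,\ \pm1&\\
8&y(1+3y+9y^2)&(1+6y)^3&0,\ 1/a&\infty\\
9&y(1-y+y^2)&1+2y+4y^2&0,\ \infty,\ 1/a,\ 1/b&\\
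10&y(1+4y^2)&(1+2y)^4&0,\ \infty,\ 1/a&\\
11&P_{11}&Q_{11}&0,\ \infty,\ 1/a,\ 1/b&
\end{array}
\]}%
Here $v_\pm$ are the roots of $1+3v+4v^2$, and
\[
P_{11}=y(1-2y+4y^2-3y^3+y^4),\qquad Q_{11}=1+3y+4y^2+2y^3+y^4.
\]
The fibers of $R_1$ over $0$ and $\infty$ are the zeros of the binary forms $P$ and $Q$. Its fibers over $1/a$ and $1/b$ are the critical points $1/\alpha$ and $1/\beta$. Invariance can be read off from these fibers, with the help of the following factorizations:
\begin{align*}
\text{row 5:}\quad& Q^2+3PQ+4P^2=(1+7y^2)(1+y+2y^2),\\
&1+3y^2+4y^4=(1+y+2y^2)\,Q;\\
\text{row 7:}\quad& Q^2-P^2=(1+y^2)(1+\alpha y)(1+\beta y);\\
\text{row 11:}\quad& (1-y-y^2)PQ=y(1-11y^5-y^{10}).
\end{align*}
In each row, $\tilde\vartheta$ takes only the values $0$, $1/n$ and $1$. Finally, $\chi(\vartheta)<0$, and $-2/(n\chi(\vartheta))$ is the stated weight.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
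We saw in Section \ref{s2} that (i) implies (ii). Statement (iii) also implies (ii), because modular functions are algebraic over $\CC(j)$ and hence differentially algebraic. By Theorem \ref{sig}, (ii) implies that a signature exists. So does (iv), by Lemma \ref{exist}. Indeed, \eqref{four} implies \eqref{pencil}, and the trivial symmetries replace $R_1(y)$ by $\epsilon^{-1}R_1(\epsilon y)$, which preserves the existence of a signature.

Conversely, suppose that a signature exists. Theorem \ref{mod} gives (iii), and therefore (ii). Formula \eqref{B} and the relation $A^n=uB^n$ then give (i). Theorems \ref{forced} and \ref{list} give (iv).
\end{proof}

\end{document}
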